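# A short proof of the Gumbel law for the largest bulk gaps of unitary ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, extending work of Feng and Wei, found the limit law of the largest gaps between bulk eigenvalues of unitary-invariant Hermitian ensembles. We give a short proof of his theorem in full generality. The earlier proofs estimate the probability of several simultaneous holes. We need only the probability of one hole. Asymptotic independence follows from an elementary fact, valid for every finite determinantal projection process: emptying a set displaces, on average, only as many points as the set usually holds.

## 1. Introduction

### 1.1 The theorem

Let $V:\mathbb R\to\mathbb R\cup\{+\infty\}$, and let $\lambda_1<\dots<\lambda_n$ have joint density proportional to
$$\prod_{i<j}(\lambda_j-\lambda_i)^2\prod_j e^{-nV(\lambda_j)}.$$
Let $\mu$ be the equilibrium measure of $V$, with support $\mathcal S$ and density $\rho$. For some constant $\ell$ it satisfies $V(t)-2\int\log|t-t'|\,d\mu(t')\ge \ell$, with equality on $\mathcal S$. Put $\mathcal L=\{V<\infty\}$. We make the assumptions of [C, Assumptions 1.1]:

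1. $V(t)/\log(1+t^2)\to+\infty$ as $|t|\to\infty$.
2. The inequality above is strict off $\mathcal S$, and $\rho>0$ on $\mathcal S^\circ$.
3. $\rho$ is analytic near $\mathcal S^\circ$, and $V|_{\mathcal L}$ is analytic near $\mathcal L$.
4. One of the following holds.
   - *Type 1:* $\mathcal S$ is a finite union of intervals with soft edges, and $\mathcal L=\mathbb R$.
   - *Type 2:* $\mathcal S$ is an interval with one soft and one hard edge, and $\mathcal L\supset\mathcal S$ is a half-line ending at the hard edge.
   - *Type 3:* $\mathcal S=\mathcal L$ is an interval with two hard edges.

At a soft edge $\rho$ vanishes like a square root. At a hard edge it blows up like an inverse square root.

Let $I$ be a finite union of intervals of positive length with $\bar I\subset\mathcal S^\circ$. Put $\rho_*=\inf_I\rho$ and $\mathcal M=\{u\in\bar I:\rho(u)=\rho_*\}$. Since $\rho$ is analytic and nonconstant on each component of $\mathcal S^\circ$, the set $\mathcal M$ is finite. For each $u\in\mathcal M$ there are an integer $q_u\ge1$ and a number $d_u>0$ such that
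$$\rho(y)-\rho_*\sim d_u|y-u|^{q_u}\qquad(y\to u,\ y\in\bar I).$$
Let $q=\max_{u\in\mathcal M} q_u$. Among the $u\in\mathcal M$ with $q_u=q$, let $\mathcal A$ consist of the boundary points of $\bar I$ and $\mathcal B$ of its interior points. Put
$$\sigma=\sum_{u\in\mathcal A}d_u^{-1/q}+2\sum_{u\in\mathcal B}d_u^{-1/q},\qquad c_0=\tfrac1{12}\log2+3\zeta'(-1),$$
$$c_{V,I}=c_0+\log\Big[\frac\pi2\,\Gamma\big(1+\tfrac1q\big)\,\sigma\,\rho_*^{1+1/q}\Big].$$

Let $m_k^{(n)}$ be the $k$-th largest gap $\lambda_{i+1}-\lambda_i$ with $\lambda_i,\lambda_{i+1}\in I$. Define $\tau_k^{(n)}$ by $m_k^{(n)}=g_n(\tau_k^{(n)})$, where
$$g_n(x)=\frac1{2\pi\rho_*}\bigg(\frac{\sqrt{32\log n}}n+\frac{3q-8}{2q}\,\frac{\log(2\log n)}{n\sqrt{2\log n}}+\frac{4x}{n\sqrt{2\log n}}\bigg).$$
If there are fewer than $k$ such gaps, set $\tau_k^{(n)}=-\infty$.

**Theorem** (Charlier [C, Theorem 1.2]). *For every $x\in\mathbb R$, the count $N_n(x)=\#\{k:\tau_k^{(n)}\ge x\}$ converges in distribution to a Poisson variable with mean $e^{c_{V,I}-x}$. For every $k\ge1$ and every interval $I_1\subset\mathbb R$,*
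$$\lim_{n\to\infty}\mathbb P\big(\tau_k^{(n)}\in I_1\big)=\int_{I_1}\frac{e^{k(c_{V,I}-t)}}{(k-1)!}\,e^{-e^{c_{V,I}-t}}\,dt .$$

### 1.2 Previous work

Vinson [V] predicted that the largest gap has order $\sqrt{\log n}/n$. Ben Arous and Bourgade [BB] proved this, with the sharp constant, for the circular and Gaussian unitary ensembles (CUE and GUE). Feng and Wei [FW] found the limit law for these two ensembles. Charlier [C] proved the theorem above by extending their method. I know of no other proof of it.

The hardest step of that method is a *splitting estimate*: the probability that $k$ distant intervals are all empty is asymptotic to the product of the individual probabilities. Its proof combines off-diagonal decay of the correlation kernel, a resolvent bound, and a comparison with a direct sum of CUE kernels. Related results also use decay of correlations. These include Feng and Muirhead [FM] on zeros of Gaussian processes, and Lopatto and Otto [LO] and Moreillon [M] on the Ginibre ensemble.

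### 1.3 What is new

The contribution of this paper is the proof. We replace the splitting estimate by a covariance inequality for empty sets (Lemma 2), which takes a few lines of linear algebra. It gives a Poisson limit theorem for long gaps in an arbitrary finite projection process on the line (Proposition 3). The hypotheses of that proposition concern one interval at a time, and involve no decay or regularity of the kernel.

The following table shows what becomes of each part of the earlier proof.

| In [C] | Here |
|---|---|
| Long-range kernel decay, resolvent bounds and the $k$-hole lower bound (Lemmas 2.1(i) and 4.1–4.3) | Not needed, because of Lemma 2 |
| The Poisson criterion of [FW] and the description of $k$-tuples of gaps (Lemma A.1) | Factorial moments of a sum of indicators |
| Comparison with the CUE, in three cases (Lemma 3.3) | One application of Lemma 1 |
| Integration through local inverses of $\rho$ (Lemmas 3.1, 3.2, 3.5 and §4.2) | One Laplace integral |
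| A large deviation principle, when $I$ is disconnected | The elementary bound (2) |

No lemma of [C], [FW] or [BB] is assumed. Ideas taken from those papers are credited where they appear.

### 1.4 The two results we quote

We use two published asymptotic results. The proof in [C] also rests on (A), and on the stronger Toeplitz version of (B).

Let $p_j(t)=\kappa_jt^j+\cdots$, with $\kappa_j>0$, be the orthonormal polynomials for the weight $e^{-nV}$. Put $\theta(t)=\pi\mu([t,\infty))$.

**(A) Bulk asymptotics of orthogonal polynomials.** *On each compact interval in $\mathcal S^\circ$, for large $n$,*
$$e^{-nV(t)/2}\begin{pmatrix}e^{n\ell/2}\,\kappa_n^{-1}p_n(t)\\ -2\pi i\,e^{-n\ell/2}\,\kappa_{n-1}p_{n-1}(t)\end{pmatrix}=\Phi_n(t)\begin{pmatrix}e^{in\theta(t)}\\ e^{-in\theta(t)}\end{pmatrix},\tag{1}$$
*where $\Phi_n(t)$ is a $2\times2$ matrix of determinant $1$, and $\Phi_n$ and $\Phi_n'$ are bounded uniformly in $n$ and $t$.*

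For type 1 this is due to [DKMVZ]; see also [CFWW, (4.4), (4.13), (7.1), (7.4)]. For types 2 and 3 see [CG, (5.13), (5.20), (5.64), (5.67)]. In the usual notation, (1) is the first column of the solution of the Riemann–Hilbert problem, and $\Phi_n$ is the boundary value from above of $RP^{(\infty)}$. Both factors have determinant $1$. Near the interval, $R=1+O(1/n)$ is analytic, and $P^{(\infty)}$ is uniformly bounded and has a fixed constant jump. So $\Phi_n$ has a uniformly bounded analytic continuation, and Cauchy's estimate bounds $\Phi_n'$.

**(B) The sine-kernel determinant** ([K], [E]; see also [DIKZ]). *Let $D(s)=\det(1-S_s)$, where $S_s$ is the operator on $L^2(-1,1)$ with kernel $\frac{\sin s(t-t')}{\pi(t-t')}$. Then*
$$D(s)\sim e^{c_0}s^{-1/4}e^{-s^2/2}\qquad(s\to\infty).$$

## 2. Holes in a projection process

In this section $\varphi_0,\dots,\varphi_{n-1}$ are *any* real orthonormal functions in $L^2(\mathbb R)$. The associated projection process consists of $n$ points with joint density $\frac1{n!}\det[\varphi_{i-1}(t_j)]^2$. Its kernel is $K_n(t,t')=\sum_j\varphi_j(t)\varphi_j(t')$. Our eigenvalues correspond to $\varphi_j=p_je^{-nV/2}$.

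For a Borel set $J$, define
$$H_J=\mathbf 1\{J\text{ contains no point}\},\qquad G_J=\Big(\int_J\varphi_i\varphi_j\Big)_{i,j=0}^{n-1},\qquad \Lambda(J)=\operatorname{tr}G_J=\int_JK_n(t,t)\,dt .$$
Thus $\Lambda(J)$ is the mean number of points in $J$. The matrices $G_J$ are positive semidefinite and additive in $J$, and $G_{\mathbb R}=1$. Integrating the density over $(J^c)^n$ by Andréief's identity gives
$$\mathbb EH_J=\det G_{J^c}=\det(1-G_J)\le e^{-\Lambda(J)}.\tag{2}$$
The operator $K_n|_J$ on $L^2(J)$ has the same nonzero eigenvalues as the Gram matrix $G_J$. Hence $0\le K_n|_J\le1$ and $\mathbb EH_J=\det(1-K_n|_J)$.

The first lemma says that such a determinant is insensitive to perturbations when the trace is large. It is an additive variant of [FW, Lemmas 6 and 7]. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 1.** *Let $A,B$ be trace-class operators with $0\le A\le1$ and $0\le B\le1$. Put $r=\min(\operatorname{tr}A,\operatorname{tr}B)$. Then*
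$$|\det(1-A)-\det(1-B)|\le e^{1-r/2}\big(|\operatorname{tr}(B-A)|+\|B-A\|_2\big).$$

*Proof.* Finite-dimensional compressions approximate $A$ and $B$ in trace norm, so it suffices to treat matrices. Put $\Delta=B-A$ and $C=A+t\Delta$ for $0\le t\le1$. The eigenvalues $\xi_i$ of $C$ lie in $[0,1]$ and have sum $T\ge r$. In an orthonormal eigenbasis of $C$, Jacobi's formula reads
$$-\frac d{dt}\det(1-C)=\sum_i\Delta_{ii}\prod_{j\ne i}(1-\xi_j)=\det(1-C)\operatorname{tr}\Delta+\sum_i\Delta_{ii}\,\xi_i\prod_{j\ne i}(1-\xi_j).$$
The determinant and each of the products are at most $e^{1-T}$. By Cauchy–Schwarz, $\sum_i|\Delta_{ii}|\xi_i\le\sqrt T\,\|\Delta\|_2$. Now use $\max(1,\sqrt T)\le e^{T/2}$ and integrate over $t$. ∎

The next lemma is the key to the proof.

**Lemma 2.** *For every Borel set $U$ there is a positive measure $\nu_U$ on $U^c$, of total mass at most $\Lambda(U)$, such that for all Borel sets $J\subset U^c$,*
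$$0\le-\operatorname{Cov}(H_U,H_J)\le6\,e^{-\Lambda(J)/2}\,\nu_U(J)\;\mathbb EH_U.\tag{3}$$

*Proof.* If $\mathbb EH_U=0$, take $\nu_U=0$. Otherwise $Q=(1-G_U)^{-1}$ exists and $Q\ge1$. Define
$$\nu_U(J)=\operatorname{tr}\big((Q-1)G_J\big)\ge0 .$$
The total mass of this measure is
$$\nu_U(U^c)=\operatorname{tr}\big((Q-1)(1-G_U)\big)=\operatorname{tr}G_U=\Lambda(U).$$
For $J\subset U^c$, formula (2) gives
$$\frac{\mathbb E[H_UH_J]}{\mathbb EH_U}=\frac{\det(1-G_U-G_J)}{\det(1-G_U)}=\det(1-B),\qquad B=G_J^{1/2}QG_J^{1/2}.$$
We have $B\ge G_J$ because $Q\ge1$. We have $B\le1$ because $B$ has the same eigenvalues as $Q^{1/2}G_JQ^{1/2}$, and $G_J\le1-G_U=Q^{-1}$. Hence $\det(1-B)\le\det(1-G_J)$, which is the first inequality in (3).

Since $B-G_J\ge0$, we also have $\|B-G_J\|_2\le\operatorname{tr}(B-G_J)=\nu_U(J)$. Lemma 1 with $A=G_J$ gives the second inequality, as $2e<6$. ∎

The measure $\nu_U$ is the increase in the mean density of points caused by conditioning $U$ to be empty. Its mass is $\Lambda(U)$ because the total number of points is fixed. We never need to know where this mass goes. The determinantal form of the conditioned process is well known (see [BQS, §2.4]), as is the first inequality in (3) (see [BB, Lemma 3.8]).

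We now count long gaps by marking where each one starts on a grid. This is the declumping device used for head runs in [AGG]. Given a mesh $h>0$, an integer $M\ge1$ and a finite set $Y\subset h\mathbb Z$, put
$$J_y=(y,\,y+Mh],\qquad J_y^+=(y-h,\,y+Mh],\qquad X_y=H_{J_y}-H_{J_y^+},\qquad W=\sum_{y\in Y}X_y.\tag{4}$$
So $X_y$ is the indicator that $(y-h,y]$ is occupied and $J_y$ is empty.

**Proposition 3.** *Consider any sequence of projection processes. Let $h,M,Y$ and numbers $r\ge0$, $R\ge1$ depend on $n$. Suppose that $r\le\Lambda(J_y)\le\Lambda(J_y^+)\le R$ for all $y\in Y$, and that*
$$MRe^{-r/2}\to0,\qquad\sum_{y\in Y}\mathbb EH_{J_y}\to\alpha<\infty,\qquad\sum_{y\in Y}\mathbb EH_{J_y^+}\to\beta .$$
*Then $W$ converges in distribution to a Poisson variable with mean $\alpha-\beta$.*

*Proof.* Call $y,z\in Y$ *far* if $|y-z|>Mh$. In that case $J_y^+$ and $J_z^+$ are disjoint. If $y<z$ are not far, then $(z-h,z]\subset J_y$, so $X_yX_z=0$.

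Fix $k\ge1$. Let $\mathbf y=(y_1,\dots,y_k)$ range over the $k$-tuples of pairwise far points of $Y$, and put $X_{\mathbf y}=\prod_iX_{y_i}$. Write $Y_{\mathbf y}$ for the set of $z\in Y$ that are far from every $y_i$. The factorial moments $F_k=\mathbb E[W(W-1)\cdots(W-k+1)]$ then satisfy
$$F_k=\sum_{\mathbf y}\mathbb EX_{\mathbf y},\qquad F_{k+1}=\sum_{\mathbf y}\sum_{z\in Y_{\mathbf y}}\mathbb E[X_{\mathbf y}X_z].$$

Fix $\mathbf y$ and put $P_{\mathbf y}=\prod_i\mathbb EH_{J_{y_i}}$. Expanding the product writes $X_{\mathbf y}$ as a signed sum of $2^k$ indicators $H_U$, with
$$\bigcup_iJ_{y_i}\subset U\subset\bigcup_iJ_{y_i}^+ .$$
Each such $U$ has $\Lambda(U)\le kR$. Both $H_U$ and $X_{\mathbf y}$ are at most $\prod_iH_{J_{y_i}}$. So their means are at most $P_{\mathbf y}$, by repeated use of the first inequality in (3).

Apply (3) to each $U$, with $J=J_z$ and with $J=J_z^+$, and sum over $z\in Y_{\mathbf y}$. A real number lies in at most $M+1$ of the intervals $J_z^+$, so $\sum_{z\in Y_{\mathbf y}}\nu_U(J_z^+)\le(M+1)kR$. Therefore
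$$\sum_{z\in Y_{\mathbf y}}|\operatorname{Cov}(X_{\mathbf y},X_z)|\le2^{k+1}\cdot6e^{-r/2}(M+1)kR\;P_{\mathbf y}.$$
The set $Y\setminus Y_{\mathbf y}$ has at most $k(2M+1)$ elements $z$, and each has $\mathbb EX_z\le e^{-r}$ by (2). It follows that
$$\sum_{z\in Y_{\mathbf y}}\mathbb E[X_{\mathbf y}X_z]=\mathbb EX_{\mathbf y}\cdot\mathbb EW+O\big(MRe^{-r/2}\big)P_{\mathbf y},$$
with a constant depending only on $k$.

Now sum over $\mathbf y$. Since $\sum_{\mathbf y}P_{\mathbf y}\le(\sum_y\mathbb EH_{J_y})^k=O(1)$, we get $F_{k+1}=F_kF_1+o(1)$. As $F_1\to\alpha-\beta$, induction gives $F_k\to(\alpha-\beta)^k$ for every $k$. These are the factorial moments of the Poisson law, and the method of moments concludes the proof. ∎

## 3. The probability of one hole

We return to the eigenvalues. Put
$$L=\sqrt{2\log n},\qquad\gamma=\frac2{\pi\rho_*nL}.$$
In this notation
$$g_n(x)=\gamma\Big(L^2+\big(\tfrac34-\tfrac2q\big)\log L+x\Big).\tag{5}$$

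**Lemma 4.** *Fix $C>1$. There is $\delta>0$ such that, uniformly over intervals $J$ with $L/C\le n|J|\le CL$ and points $y\in\bar J\cap\bar I$,*
$$\Lambda(J)\asymp L,\qquad\mathbb EH_J=D\big(\tfrac\pi2n\rho(y)|J|\big)+O\big(e^{-\delta L}/n\big).$$

*Proof.* For large $n$, each such $J$ lies in one of finitely many fixed compact intervals in $\mathcal S^\circ$, so (A) applies. Let $v(t)$ be the vector in (1). The Christoffel–Darboux formula says that
$$-2\pi i\,(t-t')K_n(t,t')=\det[v(t),v(t')].$$
Replacing $\Phi_n(t')$ by $\Phi_n(t)$ changes this determinant by $O(|t-t'|)$. Since $\det\Phi_n=1$, the new determinant equals $2i\sin(n\theta(t)-n\theta(t'))$. For $t,t'\in J$ we have
$$\theta(t')-\theta(t)=\pi\big(\rho(y)+O(L/n)\big)(t-t').$$
Hence
$$K_n(t,t')=\frac{\sin\big(\pi n\rho(y)(t-t')\big)}{\pi(t-t')}+O(L),\qquad t,t'\in J,$$
including on the diagonal, by continuity.

The sine kernel on the right defines an operator $S$ on $L^2(J)$. It is a compression of a Fourier projection, so $0\le S\le1$. Its trace is $n\rho(y)|J|\asymp L$, and rescaling $J$ to $(-1,1)$ shows that $\det(1-S)=D(\frac\pi2n\rho(y)|J|)$.

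The trace and the Hilbert–Schmidt norm of $K_n|_J-S$ are both $O(L|J|)=O(L^2/n)$. This gives $\Lambda(J)\asymp L$. Lemma 1 then gives the second claim, the factor $L^2$ being absorbed in the exponential. ∎

**Lemma 5.** *Fix $x\in\mathbb R$ and $\varepsilon>0$. Let $x_n\to x$, $h\sim\varepsilon\gamma$ and $Y=I\cap h\mathbb Z$. For each $y\in Y$, let $J(y)$ be an interval of length $g_n(x_n)$ whose closure contains $y$. Then*
$$\sum_{y\in Y}\mathbb EH_{J(y)}\to\varepsilon^{-1}e^{c_{V,I}-x}.$$

*Proof.* Put $w=\rho/\rho_*$, so that $w\ge1$ on $\bar I$. Put $s=\frac\pi2n\rho_*g_n(x_n)=g_n(x_n)/(\gamma L)$. Since $\#Y=O(nL)$, Lemma 4 shows that the sum equals $\sum_{y\in Y}D(sw(y))+o(1)$. By (5),
$$s\sim L,\qquad\tfrac12s^2=\log n+\big(\tfrac34-\tfrac2q\big)\log L+x+o(1).$$
So (B) gives, uniformly for $y\in I$,
$$D(sw(y))\sim e^{c_0-x}\,\frac{L^{2/q}}{nL}\,f(y),\qquad f=w^{-1/4}e^{-s^2(w^2-1)/2}.$$
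On $I$ we have $0\le f\le1$ and $f'=O(L^2)$. Hence $h\sum_{y\in Y}f(y)$ differs from $\int_If$ by $O(hL^2)=O(L/n)$.

We evaluate $\int_If$ by Laplace's method. Outside a small fixed neighbourhood of $\mathcal M$, the function $f$ is exponentially small in $L^2$. Near $u\in\mathcal M$ we have $\frac12(w(y)^2-1)\sim d_u|y-u|^{q_u}/\rho_*$. Substitute $|y-u|=s^{-2/q_u}t$ and use dominated convergence. Each side of $u$ that lies in $\bar I$ then contributes asymptotically
$$s^{-2/q_u}\int_0^\infty e^{-d_ut^{q_u}/\rho_*}\,dt\sim\Gamma\big(1+\tfrac1{q_u}\big)\Big(\frac{\rho_*}{d_uL^2}\Big)^{1/q_u}.$$
The points with $q_u=q$ dominate. Those in $\mathcal A$ have one side in $\bar I$, and those in $\mathcal B$ have two. Thus $\int_If\sim\Gamma(1+\frac1q)\,\sigma\rho_*^{1/q}L^{-2/q}$.

Finally, $1/(hnL)\to\pi\rho_*/(2\varepsilon)$. So the sum tends to
$$e^{c_0-x}\,\frac{\pi\rho_*}{2\varepsilon}\,\Gamma\big(1+\tfrac1q\big)\,\sigma\rho_*^{1/q}=\varepsilon^{-1}e^{c_{V,I}-x}.\qquad∎$$

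## 4. Proof of the theorem

Fix $x\in\mathbb R$ and $\varepsilon>0$. For large $n$, put
$$a=g_n(x),\qquad M=\lceil a/(\varepsilon\gamma)\rceil,\qquad h=a/M,\qquad Y=I\cap h\mathbb Z,$$
and define $W$ by (4). By (5) we have $M\sim L^2/\varepsilon$. Also $h\le\varepsilon\gamma$ and $h\sim\varepsilon\gamma$.

**Step 1: $W$ is asymptotically Poisson.** The intervals $J_y$ and $J_y^+$ have lengths $g_n(x)$ and $g_n(x+h/\gamma)$, and $h/\gamma\to\varepsilon$. By Lemma 5, the two sums in Proposition 3 converge to $\alpha=\varepsilon^{-1}e^{c_{V,I}-x}$ and $\beta=e^{-\varepsilon}\alpha$. By Lemma 4 we may take $r\asymp L$ and $R\asymp L$, so $MRe^{-r/2}\to0$. Proposition 3 gives
$$W\ \Longrightarrow\ \operatorname{Poisson}\big(\eta_\varepsilon e^{c_{V,I}-x}\big),\qquad\eta_\varepsilon=\frac{1-e^{-\varepsilon}}\varepsilon.\tag{6}$$

**Step 2: $W$ counts the gaps, up to a shift by $\varepsilon$.** Let $\Omega$ be the event that, for each of the finitely many $b\in\partial I$, both $(b-a/2,b)$ and $(b,b+a/2)$ contain an eigenvalue. By (2) and Lemma 4, $\mathbb P(\Omega)\to1$. We claim that on $\Omega$,
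$$N_n(x+\varepsilon)\le W\le N_n(x).\tag{7}$$

Set $\lambda_{n+1}=+\infty$. On $\Omega$, an interval $[\lambda_i,\lambda_{i+1}]$ of length at least $a$ contains no point of $\partial I$. So if it meets $I$, it is contained in $I$, and in particular $i<n$.

Suppose $y\in Y$ and $X_y=1$. Let $\lambda_i$ be the largest eigenvalue not exceeding $y$. Then $y-h<\lambda_i\le y$ and $\lambda_{i+1}>y+a$. The interval $[\lambda_i,\lambda_{i+1}]$ is longer than $a$ and contains $y\in I$, so it is counted by $N_n(x)$. Since $\lambda_i$ determines $y$, we get $W\le N_n(x)$.

Conversely, a gap $[\lambda_i,\lambda_{i+1}]$ counted by $N_n(x+\varepsilon)$ has length at least $a+\varepsilon\gamma\ge a+h$, and is contained in $I$. The grid point $y\in[\lambda_i,\lambda_i+h)$ satisfies $y+a<\lambda_{i+1}$. So $y\in Y$ and $X_y=1$. Different gaps give different points $y$, and (7) follows.

**Step 3: let $\varepsilon\to0$.** For $k\ge1$, put
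$$\psi_k(z)=\mathbb P(\operatorname{Poisson}(z)\ge k)=\int_0^z\frac{v^{k-1}e^{-v}}{(k-1)!}\,dv .$$
Apply (6) and (7) at $x$ for the lower bound, and at $x-\varepsilon$ for the upper bound:
$$\psi_k\big(\eta_\varepsilon e^{c_{V,I}-x}\big)\le\liminf_{n\to\infty}\mathbb P(N_n(x)\ge k)\le\limsup_{n\to\infty}\mathbb P(N_n(x)\ge k)\le\psi_k\big(\eta_\varepsilon e^{c_{V,I}-x+\varepsilon}\big).$$
As $\varepsilon\to0$, both bounds tend to $\psi_k(e^{c_{V,I}-x})$. Hence $N_n(x)$ converges in distribution to a Poisson variable with mean $e^{c_{V,I}-x}$.

Finally, the substitution $v=e^{c_{V,I}-t}$ gives
$$\mathbb P\big(\tau_k^{(n)}\ge x\big)=\mathbb P(N_n(x)\ge k)\longrightarrow\int_x^\infty\frac{e^{k(c_{V,I}-t)}}{(k-1)!}\,e^{-e^{c_{V,I}-t}}\,dt .$$
The integrand is a probability density on $\mathbb R$, so the convergence extends from these half-lines to all intervals $I_1$. ∎
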